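\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\td}{td}

\title{Global reconstruction of generic quadrature domains\\ from their plasmonic resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $n$, a generic simply connected quadrature domain of order $n$ is determined by finitely many eigenvalues of its Neumann--Poincar\'e operator, up to M\"obius transformations and reflections, among all such domains of order at most $n$. The determination is Lipschitz stable. The domains are not assumed to be close to a disk or to each other. For the proof, we express the power sums of the eigenvalues through the periodic orbits of the Schwarz reflection, and we use Galois theory to recover the multiplier of each orbit from these sums.
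\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification (MSC2020): 35R30, 31A10, 30C55, 37F10.}

\section{Introduction and main results}

In the quasi-static regime, the frequencies at which a metallic nanoparticle resonates are fixed by its material and by the eigenvalues of the Neumann--Poincar\'e operator on its boundary. This paper studies how much of the shape these eigenvalues retain.

Let $\Omega\subset\mathbb R^2\simeq\C$ be bounded by a smooth Jordan curve with outward normal $\nu$. The operator in question is
\[
\mathcal K_\Omega^*[f](x)=\frac1{2\pi}\int_{\p\Omega}\frac{\langle x-y,\nu_x\rangle}{|x-y|^2}f(y)\,d\sigma(y),\qquad x\in\p\Omega .
\]
Apart from $1/2$, its nonzero eigenvalues come in pairs $\pm\lambda_j(\Omega)$; see \cite{KPS}. We list them with multiplicity, padded with zeros if necessary, as $1/2>\lambda_1\ge\lambda_2\ge\dots\ge0$, and call this sequence the \emph{spectrum} of $\Omega$. It does not change when $\p\Omega$ is moved by an \emph{extended M\"obius transformation}, that is, a M\"obius map possibly followed by complex conjugation. The shape can therefore be recovered at best modulo this group.

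Shape design from partial spectral data was considered in \cite{ACLZ}. Ammari, Putinar, Ruiz, Yu and Zhang \cite{APRYZ} studied the curves $e^{i\theta}+\delta e^{-im\theta}$ and recovered $m$ and $\delta$ from two resonances, asymptotically as $\delta\to0$. They asked whether all quadrature domains, or all algebraic domains, can be classified by their resonances. Ammari and Colbrook \cite{AC} recently showed that this fails for algebraic domains, by constructing two inequivalent isospectral lemniscates. They also proved that $m$ eigenvalues stably determine $m$ real Laurent coefficients of an axially symmetric domain, provided these coefficients lie in a narrow cone near the disk. To our knowledge this is the strongest positive result so far, and it is local in the space of shapes. Algebraic domains are determined by finitely many generalized polarization tensors \cite{APST}, but those data contain more than eigenvalues.

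Here we answer the question of \cite{APRYZ} for generic simply connected quadrature domains of every order. Let $\D$ be the unit disk. Denote by $\mathcal Q_n$ the class of bounded Jordan domains $\Omega$ with
\[
\p\Omega=R(\p\D),\qquad R\text{ rational of degree at most }n\text{ and univalent near }\cD .
\]
If $R$ has no pole in $\D$, these are exactly the simply connected quadrature domains of order at most $n$ with nonsingular boundary \cite{AS}. If it has one, the exterior of $\Omega$ is an unbounded quadrature domain, as for the curves of \cite{APRYZ}. The union of the classes $\mathcal Q_n$ is dense among Jordan domains. The class $\mathcal Q_2$ consists of disks and M\"obius images of ellipses, which are classified by $\lambda_1$. For $n\ge3$, the class $\mathcal Q_n$ has $4n-7$ real parameters modulo M\"obius maps. Our main result is the following.

\begin{thm}\label{main}
Let $n\ge3$. There is a nonzero polynomial $\mathcal P_n$ in the real and imaginary parts of the coefficients of $R$ such that the following holds for every $\Omega\in\mathcal Q_n$ with $\deg R=n$ and $\mathcal P_n(R)\ne0$.
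\begin{itemize}
\item[(i)] If $\Omega'\in\mathcal Q_n$ has the same spectrum as $\Omega$, then $\p\Omega=\mathcal M(\p\Omega')$ for an extended M\"obius transformation $\mathcal M$.
\item[(ii)] There are $J_0$ and $C$, depending only on $\Omega$, such that for every $\Omega'\in\mathcal Q_n$ some extended M\"obius transformation $\mathcal M$ satisfies
\[
d_H\big(\p\Omega,\mathcal M(\p\Omega')\big)\le C\max_{j\le J_0}|\lambda_j(\Omega)-\lambda_j(\Omega')| ,
\]
where $d_H$ is the Hausdorff distance.
\end{itemize}
\end{thm}

Thus $\Omega$ ranges over an open dense set of full measure, while $\Omega'$ is arbitrary in $\mathcal Q_n$. The statement is a plasmonic counterpart of the generic uniqueness theorems of Wolpert \cite{Wo} for hyperbolic surfaces and of Ji and Xie \cite{JX2} for rational maps. Neither theorem is used below.

We rely on the dynamics of the Schwarz reflection, developed by Lee and Makarov \cite{LM}, and on the associated correspondences \cite{BP,LLMM}. A trace formula of Ruelle's type \cite{Ru} gives one sum over periodic orbits for each period. The main new step is to separate the terms of this sum by studying its Galois conjugates.

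Section \ref{s2} contains the trace formula and describes limits of domains. In section \ref{s3} we recover the multipliers of the periodic orbits from the spectrum. In section \ref{s4} we prove uniqueness near the disk, propagate it to the whole class, and deduce Theorem \ref{main}. Appendix \ref{app} proves an infinitesimal rigidity statement by a homoclinic argument adapted from Sullivan \cite{Su} and Ji and Xie \cite{JX1}.

\section{Plasmonic resonances of quadrature domains}\label{s2}

\subsection{Domains of class $\mathcal Q_n$}

Put $d=n-1$. Up to left composition with a M\"obius map, $R=P/Q$ is the same as the pencil spanned by $P$ and $Q$. We thus regard $R$ as a point of the Grassmannian $\G_d$ of pencils of polynomials of degree at most $d+1$. Maps of lower degree are represented by pencils with base points, that is, common zeros, possibly at $\infty$. The Bezoutian
\[
b_R(x,y)=\frac{P(x)Q(y)-P(y)Q(x)}{x-y}
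\]
is symmetric, of bidegree $(d,d)$, and linear in the Pl\"ucker coordinates. Adding a base point $p$ multiplies it by $(x-p)(y-p)$.

Let $\U_d$ be the set of pencils with $b_R\ne0$ on $\cD\times\cD$. This says that $R$ is univalent near $\cD$ and has no base point in $\cD$, so $\U_d$ parametrizes $\mathcal Q_n$ up to M\"obius maps. The normalization $P=x+O(x^2)$, $Q=1+O(x^2)$ makes $\U_d$ an open semialgebraic subset of $\C^{2d}$. It is connected, as the dilations $R(sx)$, $s\downarrow0$, show. Hence so is the subset $\U_d^\circ$ of pencils without base points.

Let $\bar R(x)=\overline{R(\bar x)}$. We write $R\sim R'$ if $R'=R\circ A$ or $R'=\bar R\circ A$ with $A\in\Aut(\D)$. Then the two curves differ by an extended M\"obius transformation. A map in $\U_d^\circ$ has at least two critical points, all outside $\cD$, and they move equivariantly. So this action on $\U_d^\circ$ is proper with finite stabilizers, and $\sim$ is a closed analytic relation.

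Let $\td(R)$ be the transcendence degree over $\Q$ of the $4d$ real coordinates of $R$. We call $R$ \emph{generic} if $\td(R)=4d$. Likewise, a pair of pencils is generic if its complex coordinates are algebraically independent. A set that is semialgebraic over $\Q$ and contains a generic point contains a neighborhood of that point.

\subsection{Explicit computation of the Neumann--Poincar\'e operator}

Classically \cite{Sch,KPS}, the numbers $2\lambda_j$ are the singular values of the Grunsky operator on the Bergman space of $\D$,
\[
G_Rf(x)=\frac1\pi\int_\D\p_x\p_y\log b_R(x,y)\,f(\bar y)\,dA(y),\qquad G_R^*=G_{\bar R}.
\]
The spectrum is therefore equivalent to the sequence
\[
t_k(R)=\tr(G_RG_R^*)^k=\sum_j(2\lambda_j)^{2k},\qquad k\ge1 .
\]
Each $t_k$ is real analytic on $\U_d$, since $G_R$ is holomorphic in $R$ for the Hilbert--Schmidt norm.

Set $B_R(x,u)=u^db_R(x,1/u)$. Let $R\in\U_d^\circ$, and let $\Delta$ be a disk slightly larger than $\D$ with $b_R\ne0$ on $\overline\Delta\times\overline\Delta$. For $x\in\Delta$, the roots $u_1(x),\dots,u_d(x)$ of $B_R(x,\cdot)$ lie in a compact subset of $\D$. Each root determines $x$, because $R(x)=R(1/u)$. So $x=g_R(u)$ is a proper holomorphic map of degree $d$ from an open set compactly contained in $\D$ onto $\Delta$. Since $b_R(x,y)=b_R(x,0)\prod_i(1-yu_i(x))$, the reproducing property of the Bergman kernel gives
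\begin{equation}\label{transfer}
G_Rf(x)=-\sum_{i=1}^df(u_i(x))\,u_i'(x).
\end{equation}
In other words, $-G_R$ is the push-forward of $1$-forms by $g_R$.

The antiholomorphic map $\varphi(x)=g_R(\bar x)$ is the Schwarz reflection, read in the coordinate $R$. Its square $F=g_R\circ g_{\bar R}:V\to\Delta$ is proper of degree $d^2$, with $V\Subset\D$. By \eqref{transfer},
\[
(G_RG_R^*)^kf(x)=\frac1{2\pi i}\oint_{\p F^{-k}(\Delta)}\frac{f(y)\,dy}{F^k(y)-x},
\]
where the radius of $\Delta$ is chosen so that the contour is smooth. This is an integral of rank one operators. Taking traces, we obtain the following formula.

\begin{prop}\label{ptrace}
For $R\in\U_d^\circ$, the map $F^k$ has $d^{2k}$ fixed points, counted with multiplicity, and
\begin{equation}\label{trace}
t_k(R)=\sum_{F^k(x)=x}\operatorname{Res}_x\frac{dy}{F^k(y)-y}.
\end{equation}
A fixed point whose multiplier $\rho=(F^k)'(x)$ differs from $1$ contributes $1/(\rho-1)$.
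\end{prop}

For the ellipse $R=1/x+qx$, $0<q<1$, we get $F(x)=x/q^2$ and $t_k=q^{2k}/(1-q^{2k})$, in agreement with $2\lambda_j=q^j$. By \eqref{trace} and continuity, $t_k$ is semialgebraic over $\Q$ on $\U_d$. We denote by $\Lambda_k(R)$ the multiset of the $d^{2k}$ multipliers. Two maps have \emph{the same multipliers} if these multisets agree for all $k$.

For $d\ge2$, the map $F$ is quasiconformally conjugate to a restriction of a rational map of degree $d^2$. This is the usual straightening \cite{DH,LM}. Indeed, extend $F$ to a quasiregular map $\widehat F$ of $\hC$ that sends each component of $\hC\setminus\overline V$ onto $\hC\setminus\overline\Delta$ and is holomorphic outside $\overline\Delta$. Every orbit meets $\Delta\setminus V$ at most once, so $\widehat F$ preserves a bounded measurable conformal structure.

We can therefore use the standard facts of \cite{Mi}. Only finitely many cycles of $F$ are not repelling. The Julia set $\mathcal J\subset V$ is perfect and is the closure of the repelling cycles. Every nonempty relatively open subset of $\mathcal J$ is mapped onto $\mathcal J$ by some iterate.

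\subsection{Limits of domains}

A sequence of domains may split into pieces living at different scales. The next lemma describes what happens to the spectrum.

\begin{lem}\label{compact}
Let $R_j\in\U_d^\circ$ with $\sup_j\|G_{R_j}\|<1$. Along a subsequence there are $A_j^\nu\in\Aut(\D)$ and rational maps $R^\nu$ of degree $d_\nu+1$, univalent near $\cD$, with the following properties. Here $1\le\nu\le m\le d$ and $\sum d_\nu\le d$.

The spectra of $R_j$ converge to the union of the spectra of the $R^\nu$. If some $d_\nu$ equals $d$, then $R_j\circ A_j^\nu\to R^\nu$ in $\U_d^\circ$.
\end{lem}

\begin{proof}
Consider the $d$ preimages of $0$ under $\varphi_j$. Along a subsequence they fall into $m$ classes, of sizes $e_\nu$, such that hyperbolic distances stay bounded within a class and tend to infinity between classes. Let $A_j^\nu$ send $0$ to a point of class $\nu$, and put $R_j^\nu=R_j\circ A_j^\nu$.

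A univalent map with Grunsky norm at most $\kappa<1$ has a $K(\kappa)$-quasiconformal extension to $\hC$; see \cite[\S9.4]{Po} and \cite{Ku}. Normalize $R_j^\nu$ so that its extension fixes $0,1,\infty$. Along a subsequence, $R_j^\nu$ converges uniformly on $\cD$ to the restriction of a quasiconformal homeomorphism. It also converges to a rational map $R^\nu$, locally uniformly off the base points of the limit pencil, which we call \emph{holes}. As a quasidisk has no cusp, $R^\nu$ is univalent near $\cD$.

Take $r<1$ so close to $1$ that each $R^\nu$ is univalent on $|y|\le1/r$, there is no hole in $1<|y|\le1/r$, and $A_j^\nu(r\D)$ contains class $\nu$. For large $j$, the image of $|y|=1/r$ under $R_j^\nu$ stays away from $R_j^\nu(\cD)$. So the number of roots of $R_j^\nu(1/u)=R_j^\nu(x)$ in $|u|<r$ does not depend on $x\in\cD$. It equals $e_\nu$, as we see by taking $x=(A_j^\nu)^{-1}(0)$. In particular $d_\nu\le e_\nu$. Since $\sum e_\nu=d$, these roots account for all the terms of \eqref{transfer}. Hence
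\begin{equation}\label{split}
G_{R_j}=\sum_\nu U_j^\nu G_j^\nu\widetilde U_j^\nu,\qquad
G_j^\nu f(x)=-\frac1{2\pi i}\oint_{|u|=r}\frac{f(u)\,(R_j^\nu)'(x)\,du}{R_j^\nu(1/u)-R_j^\nu(x)},
\end{equation}
where $U_j^\nu$ and $\widetilde U_j^\nu$ are the unitary changes of variable.

The areas of $R_j^\nu(\D)$ converge to that of $R^\nu(\D)$, so $(R_j^\nu)'\to(R^\nu)'$ in $L^2(\D)$. Thus $G_j^\nu\to G_{R^\nu}$ in norm. For $\mu\ne\nu$, the automorphisms $(A_j^\mu)^{-1}A_j^\nu$ diverge, so the corresponding unitaries tend weakly to $0$. As the $G_{R^\nu}$ are compact, the singular values of $G_{R_j}$ converge to those of $\bigoplus_\nu G_{R^\nu}$. If $d_\nu=d$, there are no holes.
\end{proof}

\subsection{Asymptotic behavior near the disk}\label{near}

Let $d\ge2$. For distinct nonzero $a_1,\dots,a_d\in\D$ and nonzero $w_1,\dots,w_d\in\C$, set
\[
R_{\ep,a,w}(x)=x+\ep\sum_{i=1}^d\frac{\bar w_ip_i^4}{x-p_i},\qquad p_i=1/\bar a_i .
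\]
For fixed $\ep\neq0$ these pencils fill an open subset of $\G_d$. For small $\ep$, we solve $R(y)=R(x)$ with $y$ near $p_i$. This shows that $\varphi$ has $d$ univalent inverse branches on $\cD$, which are analytic in all the parameters:
\begin{equation}\label{branches}
T_i(x)=a_i+\frac{\ep w_i}{a_i(1-a_i\bar x)}+O(\ep^2),\qquad
\bar\p T_i(x)=\frac{\ep w_i}{(1-a_i\bar x)^2}+O(\ep^2).
\end{equation}
The fixed points of $F^k$ are those of the maps $T_{i_1}\circ\dots\circ T_{i_{2k}}$. Write $\rho_{i_1\dots i_{2k}}$ for their multipliers under $F^k$. If the $a_i$ are real and $w_i>0$, all these multipliers lie in $(1,\infty)$. In general, \eqref{branches} gives, as $\ep\to0$,
\begin{equation}\label{asym}
\frac1{\ep^2\rho_{ij}}\to M_{ij}:=\frac{w_i\bar w_j}{(1-a_i\bar a_j)^4},\qquad
\Big(\frac1{\ep^4\rho_{iji'j'}}\Big)^2\to M_{ij}M_{i'j}M_{i'j'}M_{ij'} .
\end{equation}

These limits do not see a common phase of the $w_i$, so we need one more term. Along a cycle $x_s=T_{i_s}(x_{s+1})$, the quantity $-\log\rho$ is the sum of the terms $\log\bar\p T_{i_s}(x_{s+1})$, conjugated for even $s$. Let $(i_s,i_{s+1},i_{s+2})=(i,j,l)$ with $s$ odd. Up to $O(\ep^2)$, the $s$-th term is a function of $(i,j)$ plus
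\[
2\ep\,\bar w_j\,\frac{a_i}{1-a_i\bar a_j}\,\frac{a_l}{1-a_l\bar a_j}.
\]
Compare the cycle $1121$ with the two cycles $11$ and $21$. All contributions cancel except the odd triples, and we find
\begin{equation}\label{asym2}
\frac1\ep\Big(\frac{\rho_{11}\rho_{21}}{\rho_{1121}}-1\Big)\to
N:=-2\bar w_1\Big(\frac{a_1}{1-|a_1|^2}-\frac{a_2}{1-a_2\bar a_1}\Big)^2\ne0 .
\end{equation}
The left sides of \eqref{asym} and \eqref{asym2} are real analytic in $(\ep,a,w)$, including at $\ep=0$.

\section{Recovery of the multipliers from the resonances}\label{s3}

Throughout this section, $L$ denotes a finitely generated subfield of $\C$.

\subsection{Chains and their Galois group}

We now let $R$ and $\bar R$ vary independently, and we allow different degrees. For $(R,S)\in\G_{d'}\times\G_{d''}$, a \emph{$k$-chain} is a $2k$-periodic sequence $(x_i)$ in $\hC$ with
\[
B_S(x_{2i},x_{2i-1})=0,\qquad B_R(x_{2i+1},x_{2i})=0 .
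\]
It is \emph{simple} if it is a nondegenerate solution of this system. Its multiplier is $\rho=\prod_{i=1}^{2k}dx_{i+1}/dx_i$, where the derivatives are taken along the two curves. An orbit of chains under the shift by two places is a \emph{cycle}. A $k$-cycle is \emph{primitive} if it has $k$ elements. Since Bezoutians are symmetric, the \emph{reverse} $(1/x_{1-i})$ of a chain is a chain, with multiplier $1/\rho$.

If $(R,S)\in\U_{d'}\times\U_{d''}$, then $x_{i+1}\in\cD$ implies $x_i\in\D$. So every chain lies either \emph{inside} $\D$ or \emph{outside} $\cD$, and reversal exchanges the two kinds. In the absence of base points, the inside $k$-chains are the orbits of the fixed points of $(g_R\circ g_S)^k$.

\begin{prop}\label{galois}
Let $d'\ge1$, $d''\ge2$ and $D=d'd''$. Let $(R,S)\in\U_{d'}^\circ\times\U_{d''}^\circ$ be generic, with coordinates in $L$. Then all chains are simple, and the number $r_k$ of primitive inside $k$-cycles is asymptotic to $D^k/k$.

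For all large $k$ and every set of an even number of these cycles, some element of $\Aut(\C/L)$ reverses the cycles of this set and fixes the other primitive $k$-cycles.
\end{prop}

\begin{proof}
Let $H$ be the monodromy group of the primitive $k$-cycles over $\G_{d'}\times\G_{d''}$. It is a subgroup of their Galois group over $\Q(R,S)$. It commutes with reversal, so with the inside cycles as reference it is a subgroup of $(\Z/2)^r\rtimes\mathfrak S_r$, where $r=r_k$. Paths in the connected set $\U_{d'}\times\U_{d''}$ preserve the inside, so we may base loops anywhere in that set. We shall also use that a loop along which some chains stay simple can be perturbed to avoid all degenerate parameters, without changing its action on those chains.

\emph{Step 1: $H$ contains the alternating group $\mathfrak A_r$.} Put
\[
f_1(z)=\tfrac12\big((z+t^{d''})^{d'}-t^D\big),\qquad f_2(z)=(2z+t)^{d''}-t^{d''},
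\]
and take $R=1/x+\tau f_1(x/\tau)$ and $S=1/x+\tau f_2(x/\tau)$ with $\tau$ large. In the variables $Z=1/(\tau x)$ and $W=1/(\tau u)$, the equation $B_R(x,u)=0$ reads
\[
\frac ZW=\frac{f_1(W)-f_1(\tau^{-2}/Z)}{W-\tau^{-2}/Z}.
\]
As $\tau\to\infty$, it tends to $Z=f_1(W)$ for $Z,W\ne0$. The same holds for $S$ and $f_2$.

The polynomial $f_1\circ f_2$ fixes $0$ and is conjugate to $z^D+c$ with $c=t-t^D$. Its simple periodic points other than $0$ persist as simple chains for large $\tau$. For $t=0$ the pair lies in $\U_{d'}^\circ\times\U_{d''}^\circ$. The $D^k-1$ persisting $k$-chains and the chain $x_i=0$ are then all the inside ones. This proves the first assertion.

By the theorem of Bousch, Lau--Schleicher and Morton \cite{Bo,LS,Mo}, the Galois group over $\C(c)$ of the points of exact period $k$ of $z^D+c$ is $(\Z/k)^r\rtimes\mathfrak S_r$. So loops in $t$ permute the primitive inside cycles by a subgroup of $\mathfrak S_r$ of index at most $D$. For large $r$ this subgroup contains $\mathfrak A_r$.

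\emph{Step 2: some element of $H$ sends one inside cycle outside and keeps another inside.} Take for $R$ and $S$ the quotient maps by cyclic M\"obius groups of orders $2$ and $3$, with base points added in general position outside $\cD$. Away from the base points, the chains come from the fixed points of words in $X=\alpha\beta$ and $Y=\alpha\beta^{-1}$. Here $(\alpha,\beta)$ runs over the irreducible variety of pairs of M\"obius maps of orders $2$ and $3$.

This family meets $\U_{d'}\times\U_{d''}$, for instance at $R=(x-3)^2$, $S=(x-3)^3$. There $X^{-1}$ and $Y^{-1}$ map $\cD$ to disjoint subsets of $\D$. Hence each of the words $X^{k-1}Y$ and $X^{k-2}Y^2$ has one fixed point on a primitive inside cycle and the other on an outside cycle. It suffices to find a loop that exchanges the fixed points of exactly one of these words.

We may take
\[
X=\begin{pmatrix}q&1\\0&1\end{pmatrix},\qquad Y=\begin{pmatrix}q&0\\q&1\end{pmatrix},
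\]
because $X^{-1}Y$ and $XY^{-1}X$ then have projective orders $3$ and $2$. The discriminants $\delta_1,\delta_2$ of the two words are monic polynomials in $q$ of degree $2k$, and
\[
\delta_1=(1+q+\dots+q^k)^2-4q^k .
\]
For $k\ge4$ they differ, since at $q=1$ the traces are $k+1$ and $2k-2$.

Moreover $\delta_1$ is squarefree. Indeed, $q=0$ and $q=1$ are not roots. At a multiple root $q=e^{2i\theta}$, the function $\sin((k+1)\theta)/\sin\theta$ would have the critical value $\pm2$. This gives $4\sin^2\theta+4\cos^2\theta/(k+1)^2=1$, that is,
\[
q+q^{-1}+2=3+\frac3{k^2+2k}.
\]
The left side is an algebraic integer and the right side is not. So $\delta_1\delta_2$ is not a square, and the required loop exists.

\emph{Step 3.} By Step 2, $H$ contains an element $y\pi$ with $\pi\in\mathfrak S_r$ and $y\in(\Z/2)^r$ nonconstant. By Step 1, it then contains $y+\pi'y$ for every $\pi'\in\mathfrak A_r$. A suitable $3$-cycle $\pi'$ makes this a vector of weight two. Hence $H\supset H_0=E\rtimes\mathfrak A_r$, where $E$ is the group of vectors of even weight.

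The group $H_0$ is the normal closure of the simple group $\mathfrak A_r$, so it has no proper subgroup of index less than $r$. The image of $\Aut(\C/L)$ has index bounded independently of $k$ in the Galois group over $\Q(R,S)$. For large $k$ it therefore contains $H_0$.
\end{proof}

\subsection{Degrees of the traces}

We return to $S=\bar R$ with $R\in\U_d^\circ$. Let $I_k$ be the set of inside $k$-chains, and put
\[
\chi(z)=\frac12\,\frac{z+1}{z-1}=\frac1{z-1}+\frac12 .
\]
Then $\chi(1/z)=-\chi(z)$, and $\operatorname{Re}\chi(z)>0$ for $|z|>1$.

Suppose that $L$ contains the coordinates of $R$, of $\bar R$, and of the finitely many inside cycles that are not repelling. The contributions of these cycles to \eqref{trace} lie in $L$. Every $\sigma\in\Aut(\C/L)$ permutes the chains and commutes with reversal. Therefore
\begin{equation}\label{conj}
\sigma t_k=t_k-2\sum_{\gamma\in I_k\setminus\sigma I_k}\chi(\rho(\gamma)).
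\end{equation}
All the terms of this sum have positive real part, so $\sigma t_k=t_k$ if and only if $\sigma I_k=I_k$. Consequently
\begin{equation}\label{degree}
[L(t_k):L]=\#\{\sigma I_k:\sigma\in\Aut(\C/L)\}\le2^{d^{2k}}.
\end{equation}

We need a lower bound that holds not only at generic points, but also along every hypersurface.

\begin{prop}\label{wall}
Let $d\ge2$ and $R\in\U_d^\circ$ with $\td(R)\ge4d-1$. Then:
\begin{itemize}
\item[(i)] the multipliers of the repelling cycles of $F$ do not lie in a finitely generated group;
\item[(ii)] the spectrum of $R$ is not the union of the spectra of at most $d$ maps in $\U_{d-1}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $L$ be as above. Let $\mathcal X\subset\G_d\times\G_d$ be the Zariski closure of $(R,\bar R)$ over $\Q$. It is either the whole space or a hypersurface. In the second case it is symmetric in the two factors, so its equation has positive degree in the first one.

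Fix a generic pair $(R_0,S_0)\in\U_{d-1}^\circ\times\U_d^\circ$, and add a base point $p\in\hC$ to $R_0$. The equation of $\mathcal X$ restricts to a binary form of positive degree in $p$, which has a zero. Thus $\mathcal X$ contains a point $\omega$ obtained in this way. Choose a valuation of $L$ centered at $\omega$ whose residue field $L_0$ is finitely generated, for example a divisorial valuation. Extend it to the algebraic closure of $L$.

Distinct primitive inside cycles of $(R_0,S_0)$ are distinct orbits of a map. So only finitely many primitive cycles meet the base point, and for large $k$ all primitive $k$-cycles of $(R_0,S_0)$ consist of simple chains of $\omega$. By Hensel's lemma they lift uniquely to cycles of $(R,\bar R)$, compatibly with reversal. The decomposition group maps onto the absolute Galois group of $L_0$.

Apply Proposition \ref{galois} to $(R_0,S_0)$ and $L_0$. It produces at least $2^{r_k-1}$ distinct sets $\sigma I_k$. By \eqref{degree}, for every sufficiently large field $L$ and all $k$ large depending on $L$,
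\begin{equation}\label{lower}
\log_2[L(t_k):L]\ge\frac{d^k(d-1)^k}{2k}.
\end{equation}
If (i) failed, a single $L$ would contain all the $t_k$, by \eqref{trace}. If (ii) failed, then \eqref{degree}, applied to each of the maps, would give $\log_2[L(t_k):L]\le d(d-1)^{2k}$ for a suitable $L$. Both conclusions contradict \eqref{lower}.
\end{proof}

Property (i) is the hypothesis of the following rigidity statement, which is proved in appendix \ref{app}.

\begin{prop}\label{rigid}
Let $d\ge2$ and $R\in\U_d^\circ$. Suppose that the repelling multipliers of $F$ do not lie in a finitely generated group. Then a tangent vector at $R$ that annihilates the differentials of all these multipliers is tangent to the $\Aut(\D)$-orbit of $R$. Equivalently, the real and imaginary parts of the multipliers have rank $4d-3$ at $R$.
\end{prop}

\subsection{Separation of the multipliers}

Call a finite multiset in $\C^*$ \emph{admissible} if no nonempty product of its elements, with repetitions allowed, is a root of unity, and no quotient of two of them is a root of unity other than $1$. This property is invariant under $\Aut(\C)$.

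For generic $R$, each $\Lambda_k(R)$ is admissible. Otherwise the offending relation, or the vanishing of a multiplier, would persist under analytic continuation in $\U_d^\circ\times\U_d^\circ$. It would then hold for the real maps of subsection \ref{near}, whose multipliers lie in $(1,\infty)$.

\begin{lem}\label{sums}
Let $\Lambda$ and $\Lambda'$ be admissible and of the same size. Suppose that, for some $m\ge1$,
\[
\sum_{\rho\in\Lambda}\chi(\rho^\ell)=\sum_{\rho\in\Lambda'}\chi(\rho^\ell)\qquad\text{for all positive }\ell\equiv1\pmod m .
\]
Then $\Lambda=\Lambda'$.
\end{lem}

\begin{proof}
Replace $m$ by a multiple that kills the torsion of the group generated by $\Lambda\cup\Lambda'$. Then $\rho^m=v^{e(\rho)}$, where $v=(v_1,\dots,v_s)$ is multiplicatively independent and $e(\rho)\in\Z^s\setminus\{0\}$. The powers of $v$ are Zariski dense in $(\C^*)^s$. So the sums of $\chi(\rho z^{e(\rho)})$ over $\Lambda$ and over $\Lambda'$ agree as rational functions of $z\in(\C^*)^s$.

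By admissibility, there is an integer linear form $h$ that is positive on $e(\Lambda)$ and injective on $e(\Lambda\cup\Lambda')\cup\{0\}$. Restricting to a one-parameter subgroup, we obtain
\[
\sum_{\rho\in\Lambda}\chi(\rho\zeta^{h(e(\rho))})=\sum_{\rho\in\Lambda'}\chi(\rho\zeta^{h(e(\rho))}).
\]
Letting $\zeta\to\infty$ shows that $h$ is also positive on $e(\Lambda')$.

The elements with the least value of $h$ differ from each other by roots of unity. So they consist of $l$ copies of some $\rho$ in $\Lambda$ and $l'$ copies of some $\rho'$ in $\Lambda'$. The first nonconstant term at infinity gives $l/\rho=l'/\rho'$. Hence $l=l'$ and $\rho=\rho'$. We remove these elements and repeat.
\end{proof}

We can now pass from the spectrum to the multipliers.

\begin{thm}\label{mult}
Let $d\ge2$ and let $R\in\U_d^\circ$ be generic. Then the traces $t_k$ have rank $4d-3$ at $R$. Every $R'\in\U_d$ with the same spectrum as $R$ belongs to $\U_d^\circ$ and has the same multipliers as $R$.
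\end{thm}

\begin{proof}
Fix $e\ge1$. Let $L$ contain the coordinates of $R$, of $\bar R$ and of all $e$-chains. By Proposition \ref{galois}, there is $k_0$ such that every primitive cycle of period at least $k_0$ is conjugate over $L$ to its reverse. If $\ell\equiv1\pmod{k_0!}$, every divisor of $e\ell$ either divides $e$ or exceeds $k_0$. Since $\chi(1/z)=-\chi(z)$, the long cycles disappear when we average \eqref{trace} over conjugates:
\begin{equation}\label{average}
\text{mean of the conjugates of }t_{e\ell}\text{ over }L\;=\sum_{\rho\in\Lambda_e(R)}\chi(\rho^\ell)-\tfrac12d^{2e\ell}.
\end{equation}

Let $T$ be the algebraic closure of the field generated by all the $t_k(R)$. We may take $L$ to contain a transcendence basis of $T$. Then the left side of \eqref{average} lies in $T$. By Lemma \ref{sums}, $\Lambda_e(R)$ is invariant under $\Aut(\C/T)$, so its elements lie in $T$. By Propositions \ref{wall} and \ref{rigid}, $T$ has transcendence degree at least $4d-3$. As the traces are semialgebraic over $\Q$ and constant on orbits, their rank at $R$ is $4d-3$.

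Now let $R'$ be isospectral to $R$. By Proposition \ref{wall}(ii), $R'\in\U_d^\circ$. Replace $R'$ by $R'\circ A$, where $A\in\Aut(\D)$ is generic over the coordinates of $R'$. The new coordinates have transcendence degree at least $3$ over $T$, and $T$ is algebraic over them. So $R'$ is now generic. Apply \eqref{average} to $R$ and $R'$ with a common field $L$ and a common $k_0$. Lemma \ref{sums} gives $\Lambda_e(R)=\Lambda_e(R')$.
\end{proof}

\section{Classification of domains in the class $\mathcal Q_n$}\label{s4}

From now on $d\ge2$.

\subsection{Nearly circular domains}

\begin{prop}\label{local}
Let the real and imaginary parts of $(a,w)$ be algebraically independent. Let $R_j=R_{\ep_j,a^j,w^j}$, with $\ep_j\downarrow0$ and $(a^j,w^j)\to(a,w)$. If $R_j'\in\U_d^\circ$ has the same spectrum and the same multipliers as $R_j$, then $R_j'\sim R_j$ for all large $j$.
\end{prop}

\begin{proof}
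We may pass to subsequences freely. In Steps 1 and 2, primes on $R_j^\nu$ and on polynomials denote derivatives.

\emph{Step 1: linearization.} Apply the proof of Lemma \ref{compact} to $R_j'$. Since the spectra tend to $0$, every $R^\nu$ is a M\"obius map. After changing $A_j^\nu$ by a fixed automorphism, we may assume that $\infty$ is not a hole. Normalize $R_j^\nu(y)=y+O(1/y)$ at infinity, so that $R^\nu$ is the identity. Write
\[
R_j^\nu(y)=y+h_j^\nu(y)+k_j^\nu(y),
\]
where $h_j^\nu$ collects the principal parts at the finite poles in $|y|>1/r$. By the argument principle, $\deg h_j^\nu=e_\nu$. Both $h_j^\nu$ and $k_j^\nu$ tend to $0$ near the circle $|y|=1/r$, and hence $k_j^\nu\to0$ outside it.

If we delete $h_j^\nu$ from $R_j^\nu(1/u)$ in \eqref{split}, the integrand becomes holomorphic in $|u|\le r$ and the integral vanishes. Subtracting this zero integral gives
\[
G_j^\nu=\mathcal H[h_j^\nu]+o(\|h_j^\nu\|),\qquad
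\mathcal H[h]f(x)=\frac1{2\pi i}\oint_{|u|=r}\frac{f(u)\,u^2h(1/u)}{(1-xu)^2}\,du ,
\]
where $\|h\|$ is the maximum on $|y|=1/r$. By the residue theorem, $\mathcal H[h]$ has rank $\deg h$.

Divide by $\max_\nu\|h_j^\nu\|$ and pass to the limit. The rescaled spectra converge to that of a nonzero direct sum of such operators. On the other hand, the same computation for $R_j$ shows that the spectra divided by $\ep_j$ converge to that of an operator of rank $d$. So the two scales are comparable, and the limits of $h_j^\nu/\ep_j$ have total degree $d=\sum e_\nu$. Dropping the index $\nu$, we conclude that
\[
h_j=\ep_jP_j/Q_j,\qquad P_j\to P,\quad Q_j\to Q ,
\]
where $Q$ is monic of degree $e_\nu$ and \emph{coprime} to $P$.

\emph{Step 2: the poles neither collide nor separate.} Let $x\in\cD$, and let $y$ with $|y|>1/r$ solve $R_j^\nu(y)=R_j^\nu(x)$. Then $h_j(y)=x-y+o(1)$, so $y$ approaches a root $p$ of $Q$. From $h_j'=h_jP_j'/P_j-h_j^2Q_j'/(\ep_jP_j)$ we get, uniformly in $x$,
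\begin{equation}\label{slope}
\ep_j(R_j^\nu)'(y)=-(x-p)^2\,Q'(p)/P(p)+o(1).
\end{equation}

Suppose that $p$ is a multiple root. The Schwarz reflection maps a subset of a small disk about $1/\bar p$ properly onto $\D$. So it has an orbit of period dividing two in that disk. By \eqref{slope}, the multiplier of this orbit satisfies $\ep_j^2\rho\to0$. This contradicts \eqref{asym}, and so all roots are simple.

Each root now gives a univalent inverse branch of the Schwarz reflection. By \eqref{slope}, its hyperbolic derivative at $x$ is at most
\[
C\ep_j(1-|x|^2)|(R_j^\nu)'(x)|\le C\ep_j\big(1-|x|^2+o(1)\big),
\]
since $R_j^\nu$ tends to the identity uniformly on $\cD$. Suppose there are two classes $\mu\ne\nu$, and compose one branch from each. At the fixed point of the composition, each branch is evaluated at a point that tends to $\p\D$ in its own coordinate. So $\ep_j^2|\rho|\to\infty$, again contradicting \eqref{asym}.

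There is thus a single class, and $k_j=0$. This means that
\[
R_j'\sim R_{\ep_j,a'^j,w'^j},\qquad(a'^j,w'^j)\to(a',w'),
\]
where the $a_i'\in\D$ are distinct and nonzero and $w_i'\ne0$.

\emph{Step 3: labels.} By \eqref{asym}, the matrices $M$ and $M'$ of $(a,w)$ and $(a',w')$ have the same entries, in some order. These entries are multiplicatively independent. By the second limit in \eqref{asym}, two entries lie in a common row or column exactly when the square of their product is one of the limits for period two. So the bijection between the positions is an automorphism of the rook's graph. It is therefore a permutation of the rows and one of the columns, possibly followed by transposition.

Transposition is undone by replacing $R_j'$ with its conjugate, which has the same multipliers. The two permutations coincide, because the diagonal entries are the only real ones. After relabeling, $M'=M$. For large $j$, the multipliers $\rho_{il}$ and $\rho_{1121}$ of the two maps are then exactly equal, since their limits single them out.

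\emph{Step 4: conclusion.} The ratios $|M_{il}|^2/(M_{ii}M_{ll})$ determine the hyperbolic distances between the $a_i$. So $a'$ is the image of $a$ under a hyperbolic isometry. If $d\ge3$, this isometry preserves orientation. Indeed, $M_{12}M_{23}M_{31}/(M_{11}M_{22}M_{33})$ is a nonreal M\"obius invariant of $a$, and reflections conjugate it. If $d=2$, we can choose the isometry to preserve orientation. Changing $A_j$ accordingly, we get $a'=a$.

Consider the slice on which the first point equals $a_1$ and the second lies on the geodesic through $a_1$ and $a_2$. It is transversal to the $\Aut(\D)$-orbit of $a$. When one of our maps is composed with $A$ near the identity, its parameters $a_i^j$ or $a_i'^j$ tend to $A^{-1}(a_i)$, uniformly in $A$. By a degree argument, automorphisms tending to the identity move both sequences onto the slice. Now $M'=M$ gives $w'=e^{i\theta}w$, and \eqref{asym2} gives $e^{i\theta}=1$.

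The same reasoning, differentiated, shows that $(M,N)$ is an immersion of the slice at $(a,w)$. The distances fix $a$, then $M$ fixes $w$ up to a phase, and $N$ fixes the phase. Hence, for all small $\ep$, the map formed by $1/(\ep^2\rho_{il})$ and the left side of \eqref{asym2} is injective on one fixed neighborhood of $(a,w)$ in the slice. By Step 3, $(a'^j,w'^j)=(a^j,w^j)$ for large $j$.
\end{proof}

\subsection{Propagation of uniqueness}

\begin{thm}\label{generic}
If $R\in\U_d^\circ$ is generic and $R'\in\U_d$ has the same spectrum, then $R'\sim R$.
\end{thm}

\begin{proof}
Let $\mathcal E$ be the set of generic $R$ for which this fails. By Theorem \ref{mult}, an isospectral partner of $R\in\mathcal E$ lies in $\U_d^\circ$ and has the same multipliers. By Proposition \ref{local}, $\mathcal E$ is not dense in $\U_d^\circ$.

The set $\mathcal W=\{R\in\U_d^\circ:\td(R)\ge4d-1\}$ is dense and connected. Indeed, two points of $\mathcal W$ in a ball are joined within $\mathcal W$ by two segments through a third point that is generic over both. It is therefore enough to prove that every $R_*\in\overline{\mathcal E}\cap\mathcal W$ is an interior point of $\overline{\mathcal E}$. This will force $\mathcal E$ to be empty.

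Let $R_j\in\mathcal E$ tend to $R_*$, and let $R_j'\not\sim R_j$ be isospectral to $R_j$. By Lemma \ref{compact} and Proposition \ref{wall}(ii), we may assume that $R_j'\to R_*'\in\U_d^\circ$. By continuity, $R_*'$ has the same multipliers as $R_*$. So, by Proposition \ref{wall}(i), Proposition \ref{rigid} applies at $R_*'$.

Choose $4d-3$ real or imaginary parts of repelling multipliers that form a submersion $\Phi'$ near $R_*'$. Its local fibers are pieces of $\Aut(\D)$-orbits. Each multiplier used in $\Phi'(R_j')$ is also a multiplier of $R_j$, of the same period. Along a subsequence, the corresponding periodic points of $R_j$ converge to repelling periodic points of $R_*$. These define an analytic map $\Phi$ near $R_*$ with $\Phi(R_j)=\Phi'(R_j')$.

Let $\Sigma$ be an affine subspace of dimension $4d-3$, defined over $\Q$, that meets the orbit of $R_*'$ transversally near $R_*'$. On a small rational ball containing $R_*$, the map
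\[
\Psi=(\Phi'|_\Sigma)^{-1}\circ\Phi
\]
is analytic and semialgebraic over $\Q$. For large $j$ we have $\Psi(R_j)\sim R_j'$. So $t_k\circ\Psi=t_k$ at the generic point $R_j$, hence near it, and hence on the whole ball. Thus $\Psi(R)$ is isospectral to $R$ for every $R$ in the ball.

The condition $\Psi(R)\sim R$ defines an analytic subset of the ball, and this subset does not contain $R_j$. All generic points outside it belong to $\mathcal E$. So the ball is contained in $\overline{\mathcal E}$.
\end{proof}

\subsection{Reconstruction from finitely many resonances}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the following properties of $R\in\U_d^\circ$.
\begin{itemize}
\item[(a)] Every isospectral $R'\in\U_d$ satisfies $R'\sim R$.
\item[(b)] The spectrum of $R$ is not a union of at most $d$ spectra from $\U_{d-1}$.
\item[(c)] The traces have rank $4d-3$ at $R$.
\end{itemize}
They hold for generic $R$, by Theorem \ref{generic}, Proposition \ref{wall} and Theorem \ref{mult}. Hence they hold almost everywhere.

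The $t_k$ are Nash functions, and the ring of Nash functions on a connected open semialgebraic set is Noetherian \cite[\S8.7]{BCR}. So finitely many $k$ suffice in each of the systems
\[
t_k(R)=t_k(R'),\qquad t_k(R)=\sum_{\nu=1}^dt_k(R^\nu),
\]
and likewise in the rank condition. The set where one of (a), (b), (c) fails is thus semialgebraic. As it has measure zero, it lies in the zero set of a nonzero polynomial. Expressing the coordinates of the pencil through the coefficients of $R$ and clearing denominators gives $\mathcal P_n$. Part (i) is then (a).

For (ii), let $R$ satisfy (a), (b) and (c). For each nonzero eigenvalue $\mu$ of $G_RG_R^*$, put
\[
\theta_\mu(R')=\sum_{j:\,4\lambda_j(R)^2=\mu}4\lambda_j(R')^2 .
\]
This is the trace of a spectral cluster, so it is analytic near $R$. At $R$ we have $dt_k=\sum_\mu k\mu^{k-1}d\theta_\mu$. By (c), finitely many $\theta_\mu$ form an immersion of a slice transversal to the orbit of $R$. Hence there are $J_1$, $C$ and a neighborhood $W$ of $R$ such that every $R'\in W$ is equivalent to some $R''$ with
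\[
|R''-R|\le C\max_{j\le J_1}|\lambda_j(R)-\lambda_j(R')| .
\]
This gives the estimate in (ii) for $R'\in W$.

Next, there is $J_0\ge J_1$ such that every $R'\in\U_d$ with
\[
\max_{j\le J_0}|\lambda_j(R)-\lambda_j(R')|\le1/J_0
\]
is equivalent to a point of $W$. Otherwise we would get a sequence of maps, which we may take of constant degree, whose spectra tend to that of $R$ and none of which is equivalent to a point of $W$. Lemma \ref{compact} and (b) would give a limit in $\U_d^\circ$ modulo $\Aut(\D)$. By (a) this limit is equivalent to $R$, a contradiction.

Finally, if the maximum exceeds $1/J_0$, we map $\p\Omega'$ into a fixed disk and enlarge $C$.
\end{proof}

\section{Concluding remarks}

We have shown that finitely many plasmonic resonances classify generic simply connected quadrature domains of any given order, globally and stably. The data are the leading eigenvalues with their multiplicities, whether or not a uniform field excites them.

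Several questions remain. The proof does not make $\mathcal P_n$, $J_0$ or $C$ explicit. In particular it does not decide whether a given special domain, such as one of those in \cite{APRYZ}, is exceptional. We know of no inequivalent isospectral pair in $\mathcal Q_n$. We also do not know whether the bound on the order of $\Omega'$ can be removed. An extension of this method to several particles would require an analogue of Proposition \ref{galois} for chains that visit several components.

\appendix
\section{Infinitesimal rigidity of the multipliers}\label{app}

In this appendix we prove Proposition \ref{rigid}. Let $R_t$ be an analytic path through $R$ along which all repelling multipliers are stationary at $t=0$. A dot denotes the derivative at $t=0$.

Choose a repelling periodic point $x_0$ that is not in the forward orbit of a critical point. Replace $F$ by an iterate that fixes $x_0$, and let $\rho$ be the multiplier. Since the roots of fixed order of the elements of a finitely generated group again form such a group, the hypothesis still holds.

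Let $\psi_t$ be a linearizing parametrization, so that $\psi_t(\rho_tu)=F_t(\psi_t(u))$, extended by this equation as far as possible. Write $\psi=\psi_0$. The set $\psi^{-1}(\mathcal J)$ is closed in $\C$, and its intersection with some closed disk $B$ is mapped onto $\mathcal J$.

At each $u_0$ with $\psi(u_0)=x_0$ we have $\psi'(u_0)\ne0$. So there is a \emph{transition germ} $h_t$ at $0$ with $h_0(0)=u_0$ and $\psi_t\circ h_t=\psi_t$. We write $h=h_0$.

Consider the curve $\mathcal C=\{\psi(u)=\psi(u')\}$ and one of its local branches at a point over $\mathcal J$. This branch projects onto an open set, and the iterated preimages of $x_0$ accumulate at every point of $\mathcal J$. Therefore the branch contains an open piece of the form
\begin{equation}\label{piece}
u=\rho^{-m}h_1(v),\qquad u'=\rho^{-m}h_2(v),
\end{equation}
where $h_1,h_2$ are transition germs and $(F^m)'(\psi(u))\ne0$.

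\medskip\noindent\emph{Step 1: some transition germ is not affine.} Otherwise, by \eqref{piece} and compactness, the points of $\mathcal C$ over $\mathcal J$ in $\rho B\times B$ lie on finitely many affine graphs, each locally contained in $\mathcal C$. Lift the points of a repelling $m$-cycle to $B$. We obtain a composition $A$ of multiplications by $\rho$ and of these affine maps, which fixes a lift and satisfies $\psi\circ A=F^m\circ\psi$ near it. The multiplier of the cycle is a power of $A'$. So all the repelling multipliers lie in a finitely generated group, contrary to the hypothesis.

\medskip\noindent\emph{Step 2: the transition germs can be made stationary.} Let $h(0)\ne0$. For large $m$, the equation $u=\rho^{-m}h(u)$ has a solution $u_m\ne0$, and $u_m\to0$. The point $\psi(u_m)$ is fixed by $F^m$, with multiplier $\rho^m/h'(u_m)$. Since $\dot\rho=0$, stationarity of this multiplier gives
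\[
(h-uh')\,\dot u_m=u\dot h,\qquad\dot h'+h''\dot u_m=0\qquad\text{at }u=u_m .
\]
So the derivative of $\dot h/(h-uh')$ vanishes at every $u_m$, and hence identically. Thus
\begin{equation}\label{hdot}
\dot h=c_h\,(h-uh')
\end{equation}
for a constant $c_h$. In particular $\dot h(0)=c_hh(0)$ and $\dot h'=-c_huh''$.

Let $h_1$ be a transition germ that is not affine, and let $h_2$ be any other with $h_2(0)\ne0$. For large $m$, the map $\rho^mh_1(\rho^{-m}h_2)$ is again a transition germ that does not vanish at $0$. By \eqref{hdot}, its derivative at $0$ is stationary. That derivative equals $h_1'(v)h_2'(0)$ with $v=\rho^{-m}h_2(0)$. Hence
\[
(c_{h_2}-c_{h_1})\,v\,h_1''(v)=0 .
\]
Letting $m$ vary gives $c_{h_2}=c_{h_1}=:c$. After replacing $\psi_t(u)$ by $\psi_t(e^{ct}u)$, we have $\dot h=0$, and so $\dot\psi\circ h=\dot\psi$, for all transition germs.

Differentiating $\psi_t(\rho_t^mu)=F_t^m(\psi_t(u))$ now shows that $\dot\psi(u)=\dot\psi(u')$ on each piece \eqref{piece}. The same identity then holds on every local branch of $\mathcal C$ over $\mathcal J$. Therefore $\dot\psi=\xi\circ\psi$ for a holomorphic vector field $\xi$ defined near $\mathcal J$. On a neighborhood $\mathcal N$ of $\mathcal J$ it satisfies
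\begin{equation}\label{cohom}
\xi\circ F=F'\xi+\dot F .
\end{equation}

\medskip\noindent\emph{Step 3: $\xi$ extends to $\Delta$.} Call a component $W$ of $\hC\setminus\mathcal J$ \emph{good} if some holomorphic vector field on $W\cap\Delta$ agrees with $\xi$ near $\mathcal J$. All but finitely many components lie in $\mathcal N$, and these are good. If $W$ is good, so is $\widehat F(W)$: we average the right side of \eqref{cohom} over the preimages in $W$. So the bad components form a finite family that is closed under taking preimages.

A bad component $W$ is therefore completely invariant under an iterate, which we again call $F$. It cannot be a rotation domain, so it is an attracting or parabolic basin \cite{Mi}. Let $z_0$ be the limit of its orbits.

For $y\in W\cap\Delta$ with $y\ne z_0$, the sets $F^{-m}(y)$ lie in $\mathcal N$ for large $m$, locally uniformly in $y$. Average $(F^m)'\xi+\p_tF_t^m$ over $F^{-m}(y)$. By \eqref{cohom}, the result does not depend on large $m$, and it is a holomorphic vector field on $(W\cap\Delta)\setminus\{z_0\}$. It agrees with $\xi$ near $\mathcal J\setminus\{z_0\}$, because all the preimages of such points lie in $\mathcal N$. By the identity theorem, it agrees with $\xi$ near all of $\mathcal J$ and satisfies \eqref{cohom}.

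If $z_0\in\Delta$ is attracting, then $|F'|\le\kappa<1$ near $z_0$. Iterating \eqref{cohom} from a compact annulus around $z_0$ shows that the field is bounded, so the singularity is removable. Thus $W$ is good after all, and $\xi$ is holomorphic on $\Delta$.

\medskip\noindent\emph{Step 4: the deformation is trivial.} By \eqref{cohom}, the velocity of a repelling periodic point $x$ is $\xi(x)$. The Schwarz reflection $\varphi_t$ permutes these points. Hence
\[
\xi\circ\varphi=\bar\p\varphi\,\bar\xi+\dot\varphi
\]
at all of them. Each component of the domain of $\varphi$ meets $\mathcal J$, so this identity holds on the whole domain.

Let $\xi^*(y)=-y^2\,\overline{\xi(1/\bar y)}$ be the reflected field, which is holomorphic on $\hC\setminus\D$. Put $\Theta=\dot R+R'\xi^*$, where $R'$ is now the derivative of $R$. Define a vector field $Y$ on $R(\Delta)$ by $Y\circ R=\dot R+R'\xi$. Differentiating $R_t(\varphi_t(x))=R_t(1/\bar x)$, with $x$ moving at velocity $\xi(x)$, gives
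\[
\Theta(y)=Y(R(y))\qquad\text{whenever }y\notin\Delta\text{ and }R(y)\in R(\Delta).
\]

A point $z\notin R(\cD)$ has $d+1$ preimages, all outside $\cD$. When $z$ is near $R(\p\D)$, at least $d$ of the values of $\Theta$ at these preimages equal $Y(z)$. By analytic continuation, at least $d$ of the values coincide for every such $z$. Since $d>(d+1)/2$, their common value is single valued. It extends $Y$ to a holomorphic vector field on $\hC$.

By the identity theorem, $\Theta=Y\circ R$ everywhere outside $\cD$. Thus $\xi=\xi^*$ near $\p\D$. So $\xi$ is a holomorphic vector field on $\hC$ that is tangent to $\p\D$, that is, an infinitesimal automorphism of $\D$. The identity $\dot R=Y\circ R-R'\xi$ says that the pencil moves tangentially to its $\Aut(\D)$-orbit. \qed

\end{document}
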